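# Self-force regularization of a point mass for generic orbits in Kerr spacetime: radiation gauges, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many self-force calculations in Kerr spacetime reconstruct the metric perturbation in a no-string radiation gauge. Only the leading regularization parameters are known analytically in that gauge, and the tail of the $\ell$-sum is fitted. The next parameter is known for generic orbits, but in the Lorenz gauge. We derive the radiation-gauge parameters at every order, for every bound geodesic, in scalar or spin-weighted harmonics, and for any local linear observable. The decaying terms each sum to zero, and subtracting $j$ of them lowers the truncation error from $O(\ell_{\max}^{-1})$ to $O(\ell_{\max}^{-2j-1})$. Each parameter follows from a finite recursion and reduces to complete elliptic integrals. The regularized sum is the observable evaluated on the Detweiler–Whiting regular field, after a smooth gauge transformation. The first higher parameter differs from its Lorenz-gauge value, and we give a closed formula for the difference.

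## I. Introduction

Waveforms for the extreme mass ratio inspirals that LISA will observe depend on the gravitational self-force. When the small body is treated as a point mass, its field diverges on the worldline, and the Detweiler–Whiting singular field [1] has to be removed. The mode-sum method of Barack and Ori [2] does this one spherical harmonic at a time. With only the leading regularization parameters, a sum truncated at $\ell_{\max}$ has an error of order $1/\ell_{\max}$. Each further nonzero parameter gains two powers [3].

Higher parameters were first obtained in Schwarzschild spacetime [3–5] and for equatorial Kerr orbits [6]. For generic Kerr orbits, Heffernan computed the $\ell^{-2}$ parameter in the scalar case [7] and then in the electromagnetic and gravitational cases [8]. The gravitational result is in the Lorenz gauge, where the self-force on generic orbits has been calculated only very recently [9]. The earlier calculations of the self-force [10] and redshift [11] on these orbits use metric reconstruction [12, 13] in a radiation gauge.

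Pound, Merlin and Barack [14] established the mode sum for that setting. They found the gauge vector relating the two gauges at leading order, and showed that the mean of the modes from the two sides of the particle is regularized by the leading Lorenz-gauge parameters. Higher terms are obtained by numerical fitting [10, 15]. To our knowledge, neither their values nor the fact that they sum to zero at every order has been derived for generic orbits. Related calculations exist for circular Schwarzschild orbits, in tensor harmonics [16] and in the Regge–Wheeler gauge [17].

We extend the result of [8] to the radiation gauges and to all orders, working under the standard description of the no-string solution recalled in Sec. II.

1. Theorem 1 gives the complete large-$\ell$ expansion of the two-sided mean and a finite algorithm for every parameter. It also identifies the regularized sum. It covers the force, the redshift, and spin-precession and tidal quantities alike.
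2. Theorem 2 gives the correction that turns the Lorenz-gauge $\ell^{-2}$ parameter into the radiation-gauge one, for generic orbits. Evaluating it for circular orbits shows that it is not zero.

The method is to write every singular term, in both gauges, as a differential operator acting on a single logarithm. The use of parity follows Barack and Ori [2], Gralla [18] and Ref. [14]. The integration of the gauge condition along null rays follows [14, 19].

Section II sets up the two gauges. Section III constructs the singular field, Sec. IV decomposes it into modes and states the results, and Sec. V discusses them.

We use $G=c=1$ and the sign conventions of Misner, Thorne and Wheeler, with the following notation.

- $(t,r,\theta,\phi)$ are Boyer–Lindquist coordinates, $\Delta=r^2-2Mr+a^2$, $\Sigma=r^2+a^2\cos^2\theta$, and $|a|\le M$.
- The particle has mass $\mu$, geodesic worldline $\gamma$, four-velocity $u^a$ and radius $r_0(t)$.
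- $\epsilon=\pm$ labels the two sides of the surface $r=r_0(t)$. An overbar denotes the mean over $\epsilon$.
- $\langle\cdot\rangle$ is the average over the azimuthal angle $\beta$ around the particle.

## II. The Perturbative Self-Force

### A. A Massive Particle in the Lorenz and Radiation Gauges

Let $\delta\Gamma^a_{bc}[h]$ be the change in the connection caused by a perturbation $h_{ab}$. Let $\tilde u^a$ be any smooth vector field equal to $u^a$ on $\gamma$. The force and the redshift quantity are extended off the worldline by

$$
\mathcal F^a[h]=-\mu(\delta^a_b+\tilde u^a\tilde u_b)\,\delta\Gamma^b_{cd}[h]\,\tilde u^c\tilde u^d,\qquad H[h]=h_{ab}\tilde u^a\tilde u^b. \tag{2.1}
$$

The two radiation gauges are defined by the two affinely parametrized principal null vectors

$$
l^a=\Big(\frac{r^2+a^2}{\Delta},\ \pm1,\ 0,\ \frac a\Delta\Big). \tag{2.2}
$$

Fix either one and put $x=l^r[r-r_0(t)]$. Side $\epsilon$ is the region $\epsilon x>0$. We work on a compact time interval and make two assumptions.

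**(A1)** The Lorenz-gauge perturbation $h^L$ is smooth off $\gamma$. Near $\gamma$ it equals $h^S+h^R$, where $h^S$ is the Detweiler–Whiting singular field and $h^R$ is a smooth vacuum perturbation.

**(A2)** On each side, the completed radiation-gauge perturbation satisfies

$$
h^\epsilon=h^L+\mathcal L_{\xi^\epsilon}g,\qquad (h^\epsilon_{ab}-c^\epsilon_{ab})\,l^b=0. \tag{2.3}
$$

The vector $\xi^\epsilon$ is smooth on the open side, and the completion $c^\epsilon$ is smooth up to $x=0$.

Assumption (A2) is what is meant by a no-string solution [14]. Nothing is assumed about $\xi^\epsilon$ as $x\to0$.

Since $l^a$ is geodesic, any perturbation with $h_{ab}l^b=0$ has $\delta\Gamma^a_{bc}[h]\,l^bl^c=0$. For a pure gauge perturbation and any vector $v^a$,

$$
\delta\Gamma^a_{bc}[\mathcal L_\xi g]\,v^bv^c=v^bv^c\nabla_b\nabla_c\xi^a+R^a{}_{bcd}v^b\xi^cv^d. \tag{2.4}
$$

Equation (2.3) therefore gives an ordinary differential equation along each ray:

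$$
\mathsf T\xi^a\equiv\nabla_l\nabla_l\xi^a+R^a{}_{bcd}l^b\xi^cl^d=S^a,\qquad S^a=-\delta\Gamma^a_{bc}[h^L-c^\epsilon]\,l^bl^c. \tag{2.5}
$$

### B. Bound Orbits and the Null Rays

We need the rays to cross the surface $x=0$. This is not automatic, because in Kerr spacetime a timelike curve can have larger $|dr/dt|$ than a principal null ray.

**Lemma 1.** *On a geodesic with specific energy $E\le1$ and a periapsis $r_1$ outside the horizon, $|dr_0/dt|<\Delta/(r^2+a^2)$. Hence $l^a\partial_ax>0$ on the whole surface $x=0$.*

*Proof.* Let $L$ be the specific angular momentum and $\mathcal P=E(r^2+a^2)-aL>0$. Let $K=Q+(L-aE)^2$, with $Q$ the Carter constant, so that $K\ge(L-aE\sin^2\theta)^2$. The geodesic equations are

$$
\Sigma|u^r|=\sqrt{\mathcal P^2-\Delta(r^2+K)},\qquad \Sigma u^t=\frac{(r^2+a^2)\mathcal P}{\Delta}+a(L-aE\sin^2\theta).
$$

They imply

$$
\Sigma\Big(u^t-\frac{r^2+a^2}{\Delta}|u^r|\Big)\ge\frac{(r^2+a^2)(r^2+K)}{2\mathcal P}-|a|\sqrt K .
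$$

The right side is positive if $a=0$. Otherwise, $\Delta(r_1)<r_1^2$ and $E\le1$ give $\mathcal P<r_1\sqrt{r^2+K}+r^2-r_1^2$. Using $|a|\le r$,

$$
2|a|\sqrt K\,\mathcal P<2|a|r_1(r^2+K)+2r\sqrt K\,(r^2-r_1^2)\le(r^2+a^2)(r^2+K).\qquad\square
$$

This is the only property of bound orbits that we use.

## III. The Singular Self-Force

### A. Local expansions

Rotate the angular coordinates, smoothly in $t$, so that the particle lies at the pole $\alpha=0$ of new angles $(\alpha,\beta)$. As in [7, 8], put $w=2\sin(\alpha/2)$ and $y=(w\cos\beta,w\sin\beta)$. In the coordinates $t$ and $X=(x,y^1,y^2)$, the worldline is $X=0$. With all coefficients evaluated on $\gamma$, define

$$
P_{ij}=g_{ij}+u_iu_j,\quad \rho^2=P_{ij}X^iX^j,\quad n_0^i=\frac{l^i}{\nu_0},\quad z=P_{ij}n_0^iX^j,\quad \partial_z=n_0^i\partial_i, \tag{3.1}
$$

where $\nu_0=-u_al^a$. The vector $n_0$ has unit length in the Euclidean metric $P_{ij}$. The basic function is

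$$
G^\epsilon=\epsilon\ln(\rho+\epsilon z),\qquad \partial_zG^\epsilon=\frac1\rho,\qquad \bar G=\operatorname{artanh}\frac z\rho . \tag{3.2}
$$

It is harmonic for $P_{ij}$. Its singular half-line lies on the opposite side, by Lemma 1. So $G^\epsilon$ is smooth on $\epsilon x\ge0$ except at $X=0$.

A **term of degree $p$** is a pair $f_p^\epsilon=\mathsf PG^\epsilon$, with the same operator $\mathsf P$ on both sides. Here $\mathsf P$ is a finite sum of operators

$$
c(t)\,X^{i_1}\cdots X^{i_{m+p}}\,\partial_{j_1}\cdots\partial_{j_m}
$$

with smooth $c(t)$.

**Lemma 2.**

(a) *A term of degree $p$ is a homogeneous function of degree $p$ plus a homogeneous polynomial times $\ln|X|$. It satisfies $f_p^-(-X)=(-1)^{p+1}f_p^+(X)$.*

(b) *The operators $X^i$, $\partial_i$ and $\partial_t$ map terms to terms, changing the degree by $1$, $-1$ and $0$.*

(c) *Every term of degree $p$ is $\partial_z$ of a term of degree $p+1$.*

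(d) *A homogeneous polynomial divided by an odd power of $\rho$, of total degree $p\ge-1$, is a term of degree $p$.*

*Proof.* Part (a) follows from Eq. (3.2) and $G^-(-X)=-G^+(X)$.

In (b) only $\partial_t$ needs comment. A time-dependent linear map of $X$ makes $P_{ij}$ and $n_0$ constant. So $\partial_tG$ is a linear vector field applied to $G$.

For (c), set $G_{-1}=1/\rho$, $G_0=G$ and

$$
j^2G_j=(2j-1)\,z\,G_{j-1}-\rho^2G_{j-2},\qquad j\ge1. \tag{3.3}
$$

Then $G_j$ is a term of degree $j$, and $G_1=zG-\rho$ has $\partial_zG_1=G$. Differentiating Eq. (3.3) gives $\partial_zG_j=G_{j-1}$ by induction. For a polynomial $\Pi$ and a string of derivatives $\partial^I$, an antiderivative is the finite sum

$$
\partial_z^{-1}(\Pi\,\partial^IG)=\sum_{j\ge0}\big[(-\partial_z)^j\Pi\big]\,\partial^IG_{j+1}. \tag{3.4}
$$

For (d), expand the numerator in harmonic polynomials $Y_m$ of degree $m$. Each piece is $\rho^{p+m+1}\,Y_m\rho^{-2m-1}$, where $p+m+1$ is even and nonnegative. The first factor is a polynomial. The second is a combination of $m$th derivatives of $1/\rho=\partial_zG$. $\square$

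Call a pair $f^\epsilon$ **admissible** if two conditions hold. First, $f^\epsilon$ is smooth on its closed side away from $\gamma$. Second, there are terms $f_p$, with $p$ bounded below, such that for every $N\geq 0$ the remainder

$$
R_N^\epsilon=f^\epsilon-\sum_{p\le N}f_p^\epsilon \tag{3.5}
$$

is $C^N$ on the closed side near $\gamma$. A term of degree $p>N$ is $C^N$, with vanishing Taylor coefficients through order $N$. We may therefore define the **regular part** $\mathcal Rf$ as the formal Taylor series in $X$ whose coefficients through order $N$ are the means of those of $R_N^+$ and $R_N^-$.

**Lemma 3.** *$\mathcal Rf$ does not depend on the choice of the terms $f_p$. If $\mathsf O$ is a linear differential operator with smooth coefficients, then $\mathsf Of$ is admissible and $\mathcal R\,\mathsf Of=\mathsf O\,\mathcal Rf$.*

*Proof.* Two choices differ by a sum $\sum_{p\le N}d_p^\epsilon$ that is $C^N$ on each closed side. Compare this sum with its Taylor expansion along lines from $X=0$. By Lemma 2(a), each $d_p^\epsilon$ must be a homogeneous polynomial of degree $p$. The parity relation then gives $d_p^-=-d_p^+$, so the mean is unchanged.

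Now Taylor expand the coefficients of $\mathsf O$. By Lemma 2(b), each monomial maps terms to terms. A sufficiently high Taylor remainder, applied to a term, is as differentiable as we wish and vanishes to as high an order as we wish. So the Taylor series of the new remainder is $\mathsf O$ applied to that of the old one. $\square$

### B. The Detweiler–Whiting singular field

Let $D$ be the geodesic distance from the field point to $\gamma$. Then $D^2$ is smooth and $D^2=\rho^2+O(|X|^3)$. The singular field is a worldline integral of $U\delta(\sigma)+V\Theta(\sigma)$, where $U,V$ are smooth and $\sigma$ is the world function [1, 8].

Along $\gamma$, $\sigma$ has a nondegenerate maximum $D^2/2$. By the Morse lemma with parameters, there is a smooth worldline parameter $\lambda$ in which $\sigma=(D^2-\lambda^2)/2$. The integral becomes

$$
\frac{\tilde U(D)+\tilde U(-D)}{D}+\int_{-D}^{D}\tilde V(\lambda)\,d\lambda ,
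$$

with $\tilde U,\tilde V$ smooth in $\lambda$ and in the field point. This is $D^{-1}$ times a smooth even function of $D$. By Whitney's theorem, such a function is smooth in $D^2$. Hence

$$
h^S_{ab}=\frac{W_{ab}}{D},\qquad W_{ab}=2\mu(g_{ab}+2\hat u_a\hat u_b)+O(D^2), \tag{3.6}
$$

with $W_{ab}$ smooth. The vector $\hat u^a$ is $u^a$ parallel transported along the geodesics orthogonal to $\gamma$, and the stated leading form of $W_{ab}$ is standard [20]. Its Taylor coefficients can be computed to any order by the methods of [5, 8, 21].

Expanding Eq. (3.6) gives polynomials over odd powers of $\rho$, of degree at least $-1$. The remainder after degree $N$ is $O(|X|^{N+1})$, and each spatial derivative costs one power of $|X|$. By Lemma 2(d),

$$
h^S\text{ is admissible, and }\ \mathcal Rh^S=0. \tag{3.7}
$$

### C. The gauge vector to all orders

The source in Eq. (2.5) is admissible. Its terms $S_p$ start at $p=-2$ and are determined by $h^S$ alone. Taylor expanding the operator gives

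$$
\mathsf T\sim\nu_0^2\partial_z^2+\sum_{j\ge-1}\mathsf T_j,
$$

where $\mathsf T_j$ changes the degree by $j$. Using Eq. (3.4), define

$$
\xi_p=\nu_0^{-2}\,\partial_z^{-2}\Big(S_{p-2}-\sum_{q=0}^{p-1}\mathsf T_{p-2-q}\,\xi_q\Big),\qquad p\ge0. \tag{3.8}
$$

**Proposition 4.** *The pair $\xi^\epsilon$ is admissible, with terms $\xi_p$.*

*Proof.* Let $\psi$ be a cutoff equal to $1$ near $\gamma$, and put $\eta=\xi^\epsilon-\psi\sum_{p\le N}\xi^\epsilon_p$. By Eq. (3.8), all terms of $\mathsf T\eta$ of degree below $N-1$ cancel. So $\mathsf T\eta$ is $C^{N-2}$ on the closed side.

For small $\delta>0$, $\eta$ is smooth near the surface $x=\epsilon\delta$ by (A2). By Lemma 1, the rays run transversally from that surface to $x=0$. Along them $\mathsf T$ is a regular linear ordinary differential operator. Variation of constants shows that $\eta$ is $C^{N-2}$ up to $x=0$. Since $N$ is arbitrary, the claim follows. $\square$

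The boundary conditions at the horizon and infinity thus affect only the smooth remainders. By Borel's lemma, there is a smooth vector field $\zeta$ with Taylor series $\mathcal R\xi$. Lemma 3 and Eq. (3.7) give

$$
\mathcal Rh=h^R_{\rm rad}\equiv h^R+\mathcal L_\zeta g \tag{3.9}
$$

to all orders on $\gamma$. The field $h^R_{\rm rad}$ is a smooth vacuum perturbation.

### D. The first two orders in closed form

Define the fields $\nu$, $n^a$, $D_a$ and $Z$ near $\gamma$ by

$$
\nu=-\hat u_al^a,\qquad n^a=\frac{l^a}{\nu}-\hat u^a,\qquad D_a=D\nabla_aD,\qquad Z=n^aD_a, \tag{3.10}
$$

and put

$$
\Xi^\epsilon_a=2\mu\Big[\epsilon\,\hat u_a\ln(D+\epsilon Z)-\frac{D_a-Zn_a}{D+\epsilon Z}\Big]. \tag{3.11}
$$

With $n^a$ frozen at its worldline value, this is the leading-order half-string vector of [14]. Evaluating $n^a$ at the field point supplies the whole of the next order.

**Proposition 5.** *The difference $\xi^\epsilon-\Xi^\epsilon$ is admissible, with terms starting at degree $2$.*

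*Proof.* In flat spacetime with constant $l^a$, Eq. (2.5) reads

$$
\partial_z^2\xi_a=2\mu\big[(u_a-n_a)\partial_z+\partial_a\big]D^{-1}. \tag{3.12}
$$

It is solved by $2\mu[(u_a-n_a)G+\partial_aG_1]$, which equals Eq. (3.11).

In Kerr spacetime, take Fermi coordinates along $\gamma$. Rotate the spatial ones by a smooth, position-dependent rotation that carries $n$ to the third axis. In the resulting coordinates $X'$, we have $D=|X'|$ and $Z=X'^3$. So $\Xi$ is a combination of $G(X')$ and the derivatives of $G_1(X')$, with smooth coefficients. Since $X'$ is linear in $X$ up to $O(|X|^2)$, Taylor expansion shows that $\Xi$ is admissible.

In the unrotated Fermi coordinates, the metric is flat up to $O(D^2)$ and the connection is $O(D)$. Because $l^a$ is geodesic, the derivatives of $\nu$ and $n$ along a ray are $O(D)$.

Now compute $\mathsf T\Xi-S$. The terms with no derivative on $n$ or $\nu$, and no curvature, cancel by Eq. (3.12). Each remaining term is of one of these types:

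- $O(D^2)$ times a second derivative of $\Xi$;
- $O(D)$ times a first derivative of $\Xi$;
- $O(1)$ times $\Xi$ or a derivative of $\Xi$ with respect to $n$;
- a bounded correction to $S$, by Eq. (3.6).

Hence $\mathsf T(\xi-\Xi)=O(\ln D)$, and its terms of degrees $-2$ and $-1$ vanish. The recursion (3.8) for $\xi-\Xi$ therefore starts at $p=2$, and the proof of Proposition 4 applies. $\square$

The two-sided mean is

$$
\boxed{\ \bar\Xi_a=2\mu\Big[\hat u_a\operatorname{artanh}\frac ZD-\frac{D\,(D_a-Zn_a)}{D^2-Z^2}\Big].\ } \tag{3.13}
$$

To the same accuracy, it can be evaluated in Boyer–Lindquist coordinates. Let $\Delta x^a$ be the separation from the particle at equal $t$, and take $\Gamma^a_{bc}$ and $u^a$ at the particle. Then

$$
\hat u^a=u^a-\Gamma^a_{bc}u^b\Delta x^c,\qquad
D^a=(\delta^a_d+\hat u^a\hat u_d)\big(\Delta x^d-\tfrac12\Gamma^d_{bc}\Delta x^b\Delta x^c\big), \tag{3.14}
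$$

with $D^2=D^aD_a$ and indices lowered at the field point. The omitted pieces change $\bar\Xi$ only at degree $2$.

## IV. Mode-sum Decomposition

### A. Integration techniques

Let $f$ be admissible and of spin weight $s\ge0$; negative weights follow by conjugation. Take its components in the dyad that is parallel transported from the particle along great circles of the unit sphere. By the addition theorem, its $\ell$-mode, summed over $m$ and evaluated at the particle's angles, is

$$
f^\ell=\frac{2\ell+1}{2}\int_0^2\langle f\rangle\,\big(1-\tfrac14w^2\big)^s\,P^{(0,2s)}_{\ell-s}\big(1-\tfrac12w^2\big)\,w\,dw, \tag{4.1}
$$

where $P^{(0,2s)}_{\ell-s}$ is a Jacobi polynomial. We need its limits as $x\to0$ from each side.

**Lemma 6.** *A term of degree $p$ has distributional limits on $x=0$ from both sides. The $\beta$-average of their mean is zero for even $p$. For odd $p$ it is a constant times $w^p$, defined by analytic continuation in $p$.*

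*Proof.* The Laplace equation for $G$ eliminates all $x$-derivatives beyond the first. Thus

$$
f_p^\epsilon=\mathsf AG^\epsilon+\mathsf B\,\partial_xG^\epsilon,
$$

where $\mathsf A$ and $\mathsf B$ have polynomial coefficients and contain only $y$-derivatives. The functions $G^\epsilon=O(\ln|X|)$ and $\partial_xG^\epsilon=O(1/|X|)$ converge in $L^1_{\rm loc}(d^2y)$, so the limits exist.

On $x=0$, $\bar G$ is odd and homogeneous of degree $0$, while $\partial_x\bar G$ is even and homogeneous of degree $-1$. The mean is therefore a homogeneous distribution of degree $p$ and parity $(-1)^{p+1}$. For even $p$ it averages to zero.

For odd $p$, its average differs from a multiple of $w^p$ at most by derivatives of $\delta^2(y)$ of the odd order $-p-2$. Rotation invariance excludes these. $\square$

Rodrigues' formula and $\ell-s$ integrations by parts give the modes of $w^p(1-w^2/4)^s$:

$$
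\Lambda_p^\ell=(2\ell+1)\,2^p\,\frac{\Gamma(1+p/2)}{\Gamma(-p/2)}\,\frac{(\ell+s)!}{(\ell-s)!}\,\frac{\Gamma(\ell-s-p/2)}{\Gamma(\ell+s+2+p/2)}=O(\ell^{-p-1}). \tag{4.2}
$$

The partial sums telescope, as one checks by subtracting consecutive values of the right side:

$$
\sum_{\ell=s}^{N}\Lambda_p^\ell=2^p\,\frac{\Gamma(1+p/2)}{\Gamma(1-p/2)}\,\frac{(N+s+1)!}{(N-s)!}\,\frac{\Gamma(N+1-s-p/2)}{\Gamma(N+s+2+p/2)}=O(N^{-p}). \tag{4.3}
$$

So $\Lambda_p^\ell$ sums to zero for every odd $p>0$. For $s=0$ these are the functions of [3], with

$$
\Lambda^\ell_{-1}=1,\qquad \Lambda^\ell_1=-\frac{4}{(2\ell-1)(2\ell+3)}. \tag{4.4}
$$

Similar spin-weighted sums appear in [16].

### B. Results

Let $\mathsf O$ be any linear differential operator with smooth coefficients that takes a metric perturbation to a field of spin weight $s$. This includes every smooth extension of the force. Define the **regularization parameters** $B_p$, for odd $p$, by the formal series

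$$
\big(1-\tfrac14w^2\big)^{-s}\,\Big\langle\mathsf O\Big(h^S+\sum_{q\ge0}\mathcal L_{\bar\xi_q}g\Big)\Big\rangle_{x=0}\sim\sum_{p\ {\rm odd}}B_p\,w^p. \tag{4.5}
$$

Here $\bar\xi_q$ is the term given by Eq. (3.8), with $G^\epsilon$ replaced by $\operatorname{artanh}(z/\rho)$. Each $B_p$ takes finitely many differentiations and one angular integral. If $\mathsf O$ has order $m$, it needs $h^S$ only through degree $p+m$, just as in the Lorenz gauge.

**Theorem 1.** *Assume (A1) and (A2), for any bound Kerr geodesic and either radiation gauge. Then the modes of $f^\epsilon=\mathsf Oh^\epsilon$ have finite limits as $x\to0$. For every $j\ge0$, their mean satisfies*

$$
\bar f^{\,\ell}=\sum_{p\ {\rm odd},\ p<2j}B_p\Lambda_p^\ell+O(\ell^{-2j-2}), \tag{4.6}
$$

$$
\sum_{\ell=s}^{\ell_{\max}}\Big(\bar f^{\,\ell}-\sum_{p\ {\rm odd},\ p<2j}B_p\Lambda_p^\ell\Big)=\mathsf O\,h^R_{\rm rad}\big|_\gamma+O(\ell_{\max}^{-2j-1}). \tag{4.7}
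$$

*The field $h^R_{\rm rad}=h^R+\mathcal L_\zeta g$ is the same for all $\mathsf O$. Each $B_p$ is a finite combination of complete elliptic integrals of the first, second and third kinds. The third kind is absent when $a=0$.*

*Proof.* By Proposition 4 and Lemma 3, $f$ is admissible and $\mathcal Rf=\mathsf Oh^R_{\rm rad}$. The limits exist by Lemma 6. That lemma also gives, for every $N$,

$$
\langle\bar f\rangle_{x=0}=\big(1-\tfrac14w^2\big)^s\sum_{p\ {\rm odd},\ p\le N}B_pw^p+R_N .
$$

Each function $w^p(1-w^2/4)^s$ represents a smooth spin-weighted field away from the particle, including at the antipode. So $R_N$ is a $C^N$ field on the whole sphere. Its value at the particle is $\mathsf Oh^R_{\rm rad}|_\gamma$.

Repeated application of the spin-weighted Laplacian shows that the modes of $R_N$ decay as fast as any prescribed power of $\ell$, once $N$ is large enough. They then sum to that value. Equations (4.2) and (4.3) bound the contributions with $2j<p\le N$. This proves Eqs. (4.6) and (4.7).

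It remains to examine the angular integrals. Since

$$
\partial_i\bar G=\frac{\rho\,\partial_iz-z\,\partial_i\rho}{\rho^2-z^2},
$$

the mean of a term of degree $p$ on $x=0$ has the form

$$
\Pi_1(y)\,\bar G+\frac{\Pi_2(y)}{\rho^{2m+1}(\rho^2-z^2)^n}.
$$

Here $\Pi_1$ and $\Pi_2$ are homogeneous polynomials, and $\Pi_1$ has degree $p$. For odd $p$, $\Pi_1$ has a periodic antiderivative in $\beta$. One integration by parts therefore removes $\bar G$.

Choose the origin of $\beta$ so that $\rho^2\propto\chi=1-k\sin^2\beta$, as in [7, 8]. After the part odd in $\beta$ is dropped, the integrand is $\chi^{-1/2}$ times a rational function of $\sin^2\beta$. Legendre's reduction then applies. Integrals of the third kind arise only from the complex zeros of $\rho^2-z^2$. When $a=0$, $l^a$ is orthogonal to the sphere, and $\rho^2-z^2=r^2w^2$ has no such zeros. $\square$

The argument used only admissibility. It therefore also applies to $h^L$ itself, where $s=0$ and $p=1$ give the parameter of [8]. It applies as well to the electromagnetic field, whose singular potential has the form (3.6). In both cases it gives the parameters directly in spin-weighted harmonics.

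For the operators (2.1) in scalar harmonics, write

$$
\bar{\mathcal F}^{a\,\ell}=F^a_{[0]}+\frac{F^a_{[2]}}{(2\ell-1)(2\ell+3)}+O(\ell^{-4}),
$$

and likewise for $H$.

**Theorem 2.** *For any smooth extension $\tilde u^a$, the parameters $F^a_{[0]}$ and $H_{[0]}$ take their Lorenz-gauge values. The next parameters exceed their Lorenz-gauge values by*

$$
\boxed{\ \delta F^a_{[2]}=4\mu\lim_{w\to0}\partial_w\Big\langle(\delta^a_b+\tilde u^a\tilde u_b)\,\tilde u^c\tilde u^d\big(\nabla_c\nabla_d\bar\Xi^b+R^b{}_{ced}\bar\Xi^e\big)\Big\rangle_{x=0},\ } \tag{4.8}
$$

$$
\delta H_{[2]}=-8\lim_{w\to0}\partial_w\big\langle\tilde u^a\tilde u^b\nabla_a\bar\Xi_b\big\rangle_{x=0}, \tag{4.9}
$$

*with $\bar\Xi$ given by Eqs. (3.13) and (3.14).*

*Proof.* The gauge part of the force is given by Eq. (2.4). Write

$$
\tilde u^c\tilde u^d\nabla_c\nabla_d=\nabla_{\tilde u}\nabla_{\tilde u}-\nabla_A,\qquad A=\nabla_{\tilde u}\tilde u .
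$$

The $X$-components of $\tilde u$ and $A$ vanish on $\gamma$. So neither $\nabla_{\tilde u}$ nor $\nabla_A$ lowers the degree of a term. The gauge parts of $\mathcal F$ and $H$ thus start at degree $0$ and do not contribute to $B_{-1}$. By Proposition 5, their degree-$1$ terms come from $\Xi$ alone. The factor $-4$ in Eq. (4.4) converts $B_1$ into the stated normalization. $\square$

The statement about $F^a_{[0]}$, together with Eq. (4.7) for $j=0$, recovers the formula of [14].

The Lorenz-gauge parameter must be computed for the same operator. Reference [8] writes the force as $\mu k^{abcd}\nabla_d\hat h_{bc}$, where $\hat h$ is the trace-reversed perturbation. If $k^{abcd}$ is built from $g^{ab}$ and $\tilde u^a$ at the field point, then

$$
\mathcal F^a=\mu k^{abcd}\nabla_d\hat h_{bc}+\tfrac14\mu\,(1+\tilde u^b\tilde u_b)(\tilde u^a\tilde u^d-g^{ad})\nabla_d\hat h^c{}_c .
$$

The two operators agree when $\tilde u$ is normalized. For extensions not of the form (2.1), one uses Eq. (4.5).

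### C. Circular orbits

Consider a circular equatorial orbit of radius $r$ and frequency $\Omega$. Take $\tilde u=u^t(\partial_t+\Omega\partial_\phi)$, with constant coefficients. This is a Killing vector, and it commutes with $\bar\Xi$. The gauge terms in Theorem 2 therefore reduce to

$$
H[\mathcal L_{\bar\Xi}g]=\bar\Xi^a\partial_a(\tilde u^b\tilde u_b),\qquad \mathcal F^r[\mathcal L_{\bar\Xi}g]=-\mu(\mathcal L_{\bar\Xi}A)^r. \tag{4.10}
$$

Put $\vartheta=\theta-\pi/2=w\sin\beta$ and $\varphi=\phi-\Omega t=w\cos\beta$, up to $O(w^3)$. Define

$$
b^2=g_{\phi\phi}+L^2,\qquad k=1-\frac{r^2}{b^2},\qquad q=1-\frac{r^2+(L-aE)^2}{b^2}.
$$

The squared radial component of $n_0$ is $r^2/[r^2+(L-aE)^2]$. On the sphere this gives

$$
\rho=bw\sqrt\chi,\qquad \rho^2-z^2=r^2w^2\,\frac{1-q\sin^2\beta}{1-q},\qquad \bar\Xi^\theta=-\frac{2\mu\rho\,\vartheta}{\rho^2-z^2}+O(w).
$$

**Redshift in Kerr spacetime.** On the sphere, $\partial_r(\tilde u^b\tilde u_b)=O(\vartheta^2)$ and $\partial_\theta(\tilde u^b\tilde u_b)=-2r^2\omega^2\vartheta+O(\vartheta^3)$. Here $\omega^2=[L^2+a^2(1-E^2)]/r^4$ is the squared vertical frequency in proper time. Hence

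$$
\delta H_{[2]}=-16\mu\omega^2b(1-q)\Big\langle\frac{\sqrt\chi\,\sin^2\beta}{1-q\sin^2\beta}\Big\rangle
=-\frac{32\mu\omega^2b(1-q)}{\pi q^2}\big[k\mathcal K-q\mathcal E-(k-q)\Pi(q,k)\big]. \tag{4.11}
$$

The functions $\mathcal K$, $\mathcal E$ and $\Pi(q,k)$ are the integrals over $0\le\beta\le\pi/2$ of $\chi^{-1/2}$, $\chi^{1/2}$ and $\chi^{-1/2}/(1-q\sin^2\beta)$. The first expression also covers $q=0$. It is strictly negative, so the Lorenz-gauge parameter cannot be reused in the radiation gauge.

**Radial force in Schwarzschild spacetime.** Now $q=0$, $k=M/(r-2M)$ and $f\equiv1-2M/r=1/(1+2k)$. Through degree $1$, Eq. (4.10) is

$$
\mu\omega^2\big[3f\,\bar\Xi^r+\vartheta\,\partial_\theta\bar\Xi^r-2fr\,\vartheta\,\bar\Xi^\theta+fr\,\vartheta^2\partial_r\bar\Xi^r\big]. \tag{4.12}
$$

For outgoing $l^a$, Eq. (3.14) gives, on the sphere,

$$
\hat u^r=\frac{fL\varphi}{r},\quad \nu=\frac Ef-\frac{L\varphi}{r},\quad D^r=\frac{frw^2}{2}+\frac{fL^2\varphi^2}{r},\quad Z=-L\varphi+\frac{frw^2}{2E}.
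$$

Substitute these in Eq. (3.13) and drop the degree-$0$ part of $\bar\Xi^r$, which is odd in $\varphi$. For either sign of $l^r$, the result is

$$
\bar\Xi^r=-\frac{2\mu fb}{r}\,w\,g(\beta),\qquad g=\sqrt k\cos\beta\,\operatorname{artanh}\frac{\sqrt k\cos\beta}{\sqrt\chi}+\frac k2\sqrt\chi .
$$

Keeping the $x$-dependence of Eq. (3.13) at leading order gives

$$
\partial_r\bar\Xi^r=\frac{2\mu bk\sqrt\chi\cos2\beta}{r^2w}.
$$

Let $\kappa=2\mathcal K/\pi$, $e=2\mathcal E/\pi$ and

$$
J=\langle\sqrt\chi\sin^2\beta\rangle=\frac{(1-k)\kappa+(2k-1)e}{3k}.
$$

Integration by parts gives the three remaining averages:

$$
\langle g\rangle=\kappa-\big(1-\tfrac k2\big)e,\qquad
\frac{\langle\vartheta\,\partial_\theta(wg)\rangle}{w}=\big(2+\tfrac{3k}2\big)J-\big(1+\tfrac k2\big)e,
$$

$$
k\langle\sqrt\chi\sin^2\beta\cos2\beta\rangle=\tfrac15\big[2e-(4+3k)J\big].
$$

Inserting them in Eq. (4.12), with $\omega^2=kb^2/r^4$, we find

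$$
\delta F^r_{[2]}=\frac{8\mu^2f^2b^3}{15\pi r^5}\Big[(8+119k+5k^2-42k^3)\,\mathcal K-(8+153k+22k^2-54k^3)\,\mathcal E\Big]. \tag{4.13}
$$

At large $r$ this behaves as $-8\mu^2M/r^3$.

### D. An exact check

Take a particle at rest in flat spacetime, away from the origin, and an outgoing $l^a$. Equation (2.3) gives $\partial_r(l^a\xi_a)=-2\mu/D$. Integrate the multipole expansion of $1/D$ inwards from infinity and outwards from the origin. For $\ell\ge1$, the modes of $l^a\xi_a$ at the particle are $2\mu/\ell$ and $-2\mu/(\ell+1)$. Their mean is $\mu/[\ell(\ell+1)]$.

Equation (3.13) is exact in this case and gives

$$
l^a\bar\Xi_a=-2\mu\operatorname{artanh}(w/2)=-\mu\big(w+\tfrac1{12}w^3+\cdots\big).
$$

By Eq. (4.2), its modes are $\mu[(\ell+\frac12)^{-2}+\frac14(\ell+\frac12)^{-4}+\cdots]$. This agrees with the expansion of the exact mean.

## V. Discussion

The no-string mode sum has zero-sum regularization parameters at every order, for every bound Kerr orbit. They can be computed from the same expansion of the singular field that is used in the Lorenz gauge. Equation (4.8) makes the $\ell^{-2}$ parameter available to radiation-gauge codes, which reduces their unfitted truncation error from $O(\ell_{\max}^{-1})$ to $O(\ell_{\max}^{-3})$. Theorem 1 also justifies fitting any remaining terms to the functions $\Lambda_p^\ell$.

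All observables are evaluated on the single smooth field $h^R+\mathcal L_\zeta g$. Any local quantity that is invariant under smooth gauge transformations therefore has its Lorenz-gauge value, however many derivatives it contains.

The results have some limits. Assumptions (A1) and (A2) are those of the reconstruction method, and we have not proved that the global solutions exist. The field $\zeta$ may grow with time, so the usual gauge completion is still needed for quantities that depend on the orbital frequencies. For generic orbits we give finite formulas rather than expanded tables, and we have not compared them with numerical data. Spheroidal modes must still be projected onto spherical harmonics, although these can now be spin weighted.
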